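\documentclass[12pt]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\SH}{\operatorname{SH}_m}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hessian equations in nef and $m$-big classes]{Complex Hessian equations in nef and $m$-big classes on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve degenerate complex $m$-Hessian equations, with minimal singularities, on an arbitrary compact Hermitian manifold $(X,\omega)$ of dimension $n$. In a nef class of positive $a$-slope we allow all densities in $L^p$ with $p>an/m$, and an Orlicz class at the endpoint. This improves the main theorem of Pang--Sun--Wang--Zhou: the exponent is lower, and we need no bounded potential, no non-collapsing condition and no upper bound on $a$. We also solve the equation for every $(\omega,m)$-big form, closed or not, and every $p>n/m$, which answers a question of the same authors. Examples show that the exponent must depend on $a$, and that on $\mathbb P^3$ a Hermitian Monge--Amp\`ere equation with smooth non-negative density can have two normalized smooth solutions.
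\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yau's theorem \cite{Yau78} and Ko\l odziej's uniform estimate \cite{Kol98} led to a theory of complex Monge--Amp\`ere equations which now covers degenerate classes and non-K\"ahler manifolds \cite{BEGZ10,TW10,Ngu16,GL23,BGL25}. For the complex Hessian equation, the smooth existence theorem is due to Dinew--Ko\l odziej \cite{DK17} in the K\"ahler case, and to Sz\'ekelyhidi \cite{Sze18} and Zhang \cite{Zh17} in the Hermitian case. This paper deals with its degenerate version.

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n\ge2$, $1\le m\le n$, and $\beta$ is a smooth real $(1,1)$-form, not necessarily closed. Given $f\ge0$ with $\int_Xf\omega^n>0$, we look for $c>0$ and a $(\beta,\omega,m)$-subharmonic function $\varphi$ with
\begin{equation}\label{eq:main}
(\beta+dd^c\varphi)^m\wedge\omega^{n-m}=cf\omega^n,\qquad \sup_X\varphi=0.
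\end{equation}
For $\lambda>0$ we also consider the twisted equation
\begin{equation}\label{eq:twist}
(\beta+dd^c\varphi)^m\wedge\omega^{n-m}=e^{\lambda\varphi}f\omega^n.
\end{equation}
Let $V$ be the largest non-positive $(\beta,\omega,m)$-subharmonic function. We say that $\varphi$ has \emph{minimal singularities} if $V-C\le\varphi\le V+C$ for some $C$. Such a function is bounded as soon as $\beta$ admits one bounded potential. For unbounded $\varphi$ the left-hand sides above are non-polar products (see Section \ref{sec:measures}).

Ko\l odziej--Nguyen \cite{KN16} solved \eqref{eq:main} for $\beta=\omega$ and $f\in L^p$, $p>n/m$, extending the K\"ahler estimate of \cite{DK14}. Guedj--Lu \cite{GL25} treated semi-positive big forms, and Guo--Phong--Tong--Wang \cite{GPTW24} obtained uniform estimates in nef classes on K\"ahler manifolds.

Pang--Sun--Wang--Zhou \cite{PSWZ25} studied nef classes on Hermitian manifolds by means of a slope $SL_{\omega,a}(\{\beta\})$, which builds on \cite{GS24} and equals the lower volume when $a=1$. Their main result \cite[Theorem 1.6]{PSWZ25} solves \eqref{eq:main} under four assumptions: the slope is positive for some $a<\frac n{n-m}$; $\beta$ has a bounded potential; $\beta$ is $(\omega,m)$-non-collapsing, i.e.\ no bounded potential has zero Hessian measure; and $f\in L^p$ with
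\[
p>\frac{n^2}{m^2-(1-\frac1a)mn}=\frac{an}m\cdot\frac n{n-a(n-m)}.
\]
They also expected \eqref{eq:main} to be solvable for $p>n/m$ when $\beta$ is $(\omega,m)$-semi-positive and $(\omega,m)$-big, a case in which they could solve only \eqref{eq:twist}.

Two recent papers go further when $\omega$ is K\"ahler and $\beta$ is closed. Fu--Li--Zhang--Zhang \cite[Theorem 1.2]{FLZZ26} treat $m$-nef classes of positive Hessian mass, for $f^{n/m}\log^q(e+f)\in L^1$ with $q>n$. Pang--Sun--Wang--Zhou \cite{PSWZ26} prove B\l ocki's integrability conjecture and use it to treat $(\omega,m)$-big classes for $p>n/m$. In that setting the total Hessian mass is the same for all potentials with minimal singularities, which is no longer true in ours.

We first consider nef classes. The following is the main result of the paper. Here $dV=\omega^n/\int_X\omega^n$.

\begin{theorem}\label{thm:nef}
Let $\{\beta\}\in BC^{1,1}(X)$ be nef, with $SL_{\omega,a}(\{\beta\})>0$ for some $1\le a<\infty$. Let $q>an$, and let $f\ge0$ satisfy
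\[
\int_Xf^{\frac{an}m}\log^q(e+f)\,dV\le K,\qquad\int_Xf^{\frac1m}\,dV\ge K^{-1}.
\]
Then \eqref{eq:main} has a solution $(c,\varphi)$ with
\[
V-C\le\varphi\le V,\qquad C^{-1}\le c\le C,
\]
and for every $\lambda>0$ equation \eqref{eq:twist} has a solution with minimal singularities. The constant $C$ depends only on $X,\omega,m,a,q,K$, an upper bound for $\beta$ and a lower bound for the slope. In particular, both equations are solvable for every non-zero $0\le f\in L^p$ with $p>an/m$.
\end{theorem}

For $a=1$ the exponent drops from $n^2/m^2$ to $n/m$. This cannot be lowered even for $\beta=\omega$ on a flat torus. Indeed, by the Chern--Levine--Nirenberg inequality a bounded solution forces $\int_{|z|<r}f\,dV=O(r^{2n-2m})$, which fails for $f=|z|^{-2m-\eps}$. For $m=n$, the theorem gives the existence statements of \cite[Theorems 1.10 and 1.13]{PSWZ25} with no assumption on the singularities of $V$. We do not use the bounded mass property, which can fail \cite{XZ26}.

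Next we consider big forms. We call $\beta$ \emph{$(\omega,m)$-big} if there is a $(\beta-\delta\omega,\omega,m)$-subharmonic function for some $\delta>0$. Forms that are big in the sense of \cite{PSWZ25} have this property. In \cite{PSWZ26} bigness is defined by positivity of the mass, and its equivalence with the present condition is announced in Remark 1.6 there.

\begin{theorem}\label{thm:big}
Let $\beta$ be $(\omega,m)$-big. Let $q>n(n+3)$, and let $f\ge0$ satisfy
\[
\int_Xf^{\frac nm}\log^q(e+f)\,dV\le K,\qquad\int_Xf^{\frac1m}\,dV\ge K^{-1}.
\]
Then the conclusions of Theorem \ref{thm:nef} hold, with $C$ depending only on $X,\omega,m,q,K,\delta$ and an upper bound for $\beta$. This covers every non-zero $0\le f\in L^p$ with $p>n/m$. Among functions with minimal singularities, the constant $c$ in \eqref{eq:main} and the solution of \eqref{eq:twist} are unique.
\end{theorem}

\begin{remark}
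If $\beta$ is also $(\omega,m)$-semi-positive, then $V=0$ and the solution is bounded, as expected in \cite{PSWZ25}. For $1<m<n$ the densities in Theorem \ref{thm:big} are more general than those of \cite[Theorem 1.5]{PSWZ26}, even on K\"ahler manifolds. For $m=n$, big forms were already treated in \cite{BGL25,DZZ26}. We do not claim that $n(n+3)$ is optimal; for $m$-nef classes on K\"ahler manifolds \cite{FLZZ26} has the better range $q>n$.
\end{remark}

The proofs have two steps. We first show that both equations are solvable whenever the part of $f$ carried by a small set has a subsolution close to $V$. Here we work with the largest subsolution of \eqref{eq:twist}. It satisfies a domination principle by its very definition, which is why non-collapsing is not needed. Perron's method with subsolutions defined by linear inequalities goes back to \cite{BT76} (see also \cite{EGZ11}). Deriving uniform bounds from subsolutions and domination is an idea of Guedj--Lu \cite{GL23}, and letting $\lambda\to0$ is a standard device \cite{EGZ11,Ngu16}.

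The second step is to construct the subsolutions. For big forms the strictly positive potential need not be exponentially integrable, and we compensate for this with the following estimate, which is almost linear in $f^{1/m}$.

\begin{theorem}\label{thm:osc}
There is $C=C(X,\omega,m)$ with the following property. If $u$ is smooth, $\omega+dd^cu$ is $(\omega,m)$-positive and $(\omega+dd^cu)^m\wedge\omega^{n-m}=g^m\omega^n$ with $g>0$, then
\[
1+\osc_Xu\le C\,\|g\|_{L^n}\log^{n+1}(e+\|g\|_{L^\infty}).
\]
\end{theorem}

Its proof combines localization at a minimum point, as in \cite{Blo05,Sze18}, with comparison to an auxiliary Monge--Amp\`ere equation, as in \cite{DK14,GPT23}. The new point is to apply them to $u/\osc_Xu$, whose Hessian masses of order $1,\dots,m-1$ are small in spite of the torsion. A different inequality with a similar logarithmic factor is proved for the flat metric in \cite[Proposition 3.2]{PSWZ26}; we do not use it.

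The last section contains two examples. The first shows that Theorem \ref{thm:nef} covers collapsing forms, and that its exponent must depend on $a$. We do not know the optimal exponent when $a>1$ and $1<m<n$.

\begin{theorem}\label{thm:sharp}
Let $m=n\ge4$ and $a_0=\frac{n-1}{n-3}$. On a complex torus there is a smooth form $\beta\ge0$ such that:
\begin{enumerate}
\item $(\beta+dd^cu)^n=0$ for some bounded $\beta$-psh function $u$;
\item $SL_{\omega,a}(\{\beta\})>0$ for every $a>a_0$;
\item for every $1\le p<a_0$ there is a positive $f\in L^p$ for which \eqref{eq:main} has no bounded solution.
\end{enumerate}
\end{theorem}

The second explains why Theorem \ref{thm:big} does not assert uniqueness of $\varphi$ in \eqref{eq:main}. For $m=n$ and $\beta=\omega$, uniqueness was proved in \cite{KN19} when $f\ge c_0>0$. To our knowledge it was not known whether this hypothesis can be removed.

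\begin{theorem}\label{thm:nonunique}
There are a Hermitian metric $\omega$ on $\mathbb P^3$ and smooth $\omega$-psh functions $u_+,u_-$ such that $u_+-u_-$ is not constant and
\[
(\omega+dd^cu_+)^3=(\omega+dd^cu_-)^3=f\omega^3,
\]
where $f$ is smooth, and positive outside two real hypersurfaces.
\end{theorem}

\section{Preliminaries}

In this section we fix notation and state the known results that we use. Volumes $|E|$ and norms $\|\cdot\|_p$ refer to $dV$. We write $\beta_u=\beta+dd^cu$ and $\ell(t)=\log(e/t)$, and fix $A\ge2$ with $\beta\le A\omega/2$. We also fix $0<\nu\le\frac12$ such that each point of $X$ is the center of a \emph{standard ball}. By this we mean a coordinate ball $B=\{|z|<1\}$ such that $\nu\omega\le dd^c|z|^2\le\nu^{-1}\omega$ near $\overline B$.

\subsection{\texorpdfstring{$(\beta,\omega,m)$}{(beta,omega,m)}-subharmonic functions}
Let $\Gamma_m$ be the cone of $(\omega,m)$-positive forms, i.e.\ real $(1,1)$-forms $\alpha$ with $\alpha^j\wedge\omega^{n-j}>0$ for $1\le j\le m$. On $\overline\Gamma_m$ put
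\[
F(\alpha)=\big(\alpha^m\wedge\omega^{n-m}/\omega^n\big)^{1/m}.
\]
G\aa rding's inequality gives $\alpha\wedge\gamma^{m-1}\wedge\omega^{n-m}\ge F(\alpha)F(\gamma)^{m-1}\omega^n$ on $\overline\Gamma_m$. Maclaurin's inequality gives $\alpha^n\le F(\alpha)^n\omega^n$ for $\alpha\ge0$.

For $U\subset X$ open, $\SH(U,\beta)$ is the set of $u\in L^1_{\rm loc}(U)$ that equal their essential upper limit at each point and satisfy $\beta_u\wedge\alpha_1\wedge\dots\wedge\alpha_{m-1}\wedge\omega^{n-m}\ge0$ for all smooth $\alpha_i\in\Gamma_m$. We write $\SH(\beta)$ when $U=X$.

Each of these inequalities says that $u$, up to a smooth function, is locally subharmonic for a smooth elliptic operator, so linear potential theory applies \cite[Section 9]{GN18}. In particular $\SH(U,\beta)$ is stable under maxima, convex combinations and $L^1_{\rm loc}$ limits, and an inequality between two of its elements that holds almost everywhere holds everywhere. For each smooth $\theta\le A\omega$ the set $\{u\in\SH(\theta):\sup_Xu=0\}$ is compact in $L^1$, and its elements satisfy
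\begin{equation}\label{eq:L1}
\|u\|_1\le C_0,\qquad\text{hence}\qquad|\{u<-t\}|\le C_0/t,
\end{equation}
with $C_0=C_0(X,\omega,A)$ \cite[Lemma 3.3]{KN16}. If moreover $u\in\PSH(X,\theta)$, the uniform Skoda theorem \cite{GZ17} gives
\begin{equation}\label{eq:skoda}
|\{u<-t\}|\le Ce^{-t/C},\qquad C=C(X,\omega,A).
\end{equation}

\subsection{Hessian measures}\label{sec:measures}
For bounded $u\in\SH(U,\beta)$ the positive measure $H_\beta(u)=\beta_u^m\wedge\omega^{n-m}$ is defined in \cite{KN26}, by adding a smooth function to $u$ and expanding (see also \cite[Section 2]{PSWZ25}). Mixed products are positive and multilinear. We use two further properties of bounded functions \cite[Lemma 5.1, Corollary 5.2]{KN26}:
\begin{itemize}
\item[(H1)] $H_\beta(\max(u,v))=H_\beta(u)$ on $\{u>v\}$.
\item[(H2)] If $u_j\searrow u$, then $H_\beta(u_j)\to H_\beta(u)$ and $u_jH_\beta(u_j)\to uH_\beta(u)$ weakly.
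\end{itemize}
For unbounded $u$, choose locally a smooth $\phi$ with $\beta_\phi>0$ and set
\[
H_\beta(u)=\lim_{k\to\infty}\one_{\{u>\phi-k\}}H_\beta(\max(u,\phi-k)).
\]
By (H1) the sequence increases and its limit does not depend on $\phi$. This is the non-polar product, as in \cite{BEGZ10,BGL25,PSWZ26}.

\begin{lemma}\label{lem:conv}
Let $u_j\searrow u$ in $\SH(U,\beta)$. If $H_\beta(u_j)=f_j\omega^n$ and $f_j\to f$ in $L^1_{\rm loc}$, then $H_\beta(u)=f\omega^n$.
\end{lemma}
\begin{proof}
Put $\psi=\phi-k$ and $v_j=\max(u_j,\psi)\searrow v=\max(u,\psi)$. Then $(v_j-\psi)H_\beta(v_j)=(v_j-\psi)f_j\omega^n$. By (H2), $(v-\psi)H_\beta(v)=(v-\psi)f\omega^n$. So $H_\beta(v)=f\omega^n$ on $\{u>\phi-k\}$ for each $k$.
\end{proof}

The next two facts are not used in the existence proofs.
\begin{itemize}
\item[(H3)] Let $\theta$ be a Hermitian metric, $0\le c<1$, and let $u,v\in\SH(\theta)$ be bounded. If $H_\theta(u)\le cH_\theta(v)$ on $\{u<v\}$, then $u\ge v$ \cite[Proposition 5.2, Corollary 5.7]{PSWZ25}.
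\item[(H4)] If $u$ is bounded and $H_\beta(u)=f\omega^n$, then $\beta_u\wedge\gamma^{m-1}\wedge\omega^{n-m}\ge f^{1/m}F(\gamma)^{m-1}\omega^n$ for all smooth $\gamma\in\Gamma_m$ \cite[Proposition 6.3]{PSWZ25}.
\end{itemize}

\subsection{Smooth solutions}
Below, $B$ is a coordinate ball and $h$ is smooth and positive, on $X$ in (S1) and on $\overline B$ in (S2), (S3).
\begin{itemize}
\item[(S1)] There are $b>0$ and $u\in C^\infty(X)$ with $\omega_u\in\Gamma_m$ and $F(\omega_u)=bh$ \cite{Sze18,Zh17}.
\item[(S2)] For any smooth boundary values there is $v\in C^\infty(\overline B)$ with $\beta_v\in\Gamma_m$ and $F(\beta_v)=h$ \cite[Theorem 1.1]{CP22}. On a ball, the subsolution and the positivity of the background form required there are obtained by adding a large multiple of a quadratic defining function.
\item[(S3)] There is a strictly psh $v\in C^\infty(\overline B)$ with $(dd^cv)^n=h\omega^n$ and $v|_{\partial B}=0$ \cite{CKNS85}. By \cite{Kol98,ACKPZ09},
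\[
\|v\|_\infty\le C\|h\|_{L^2(B)}^{1/n},\qquad|\{v<-t\}|\le C\exp\big(-C^{-1}t\,\|h\|_{L^1(B)}^{-1/n}\big).
\]
The same $C$ works for all standard balls.
\end{itemize}

\section{Subsolutions and the subsolution norm}

Assume from now on that $\SH(\beta)\ne\emptyset$. In this section we introduce the quantity that controls all later estimates.

For a smooth, locally defined $\gamma\in\Gamma_m$ with $F(\gamma)=1$, put
\[
\Delta_\gamma u=\frac{dd^cu\wedge\gamma^{m-1}\wedge\omega^{n-m}}{\omega^n},\qquad b_\gamma=\frac{\beta\wedge\gamma^{m-1}\wedge\omega^{n-m}}{\omega^n}.
\]
The operator $\Delta_\gamma$ is elliptic, with smooth coefficients and no term of order zero.

\begin{definition}
For $u\in\SH(U,\beta)$ and $0\le g\in L^1_{\rm loc}(U)$, we write $F_\beta(u)\ge g$ if $b_\gamma+\Delta_\gamma u\ge g$ as measures for all such $\gamma$.
\end{definition}

For smooth $u$, G\aa rding's inequality gives $F_\beta(u)\ge F(\beta_u)$.

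\begin{lemma}\label{lem:rules}
The following hold.
\begin{enumerate}
\item If $F_{\beta_i}(u_i)\ge g_i$, $t_i>0$ and $\beta\ge\sum t_i\beta_i$ (finite sums), then $F_\beta(\sum t_iu_i)\ge\sum t_ig_i$.
\item The relation $F_\beta(u)\ge g$ is preserved when $u$ and $g$ converge in $L^1_{\rm loc}$ and $\beta$ converges uniformly.
\item If $F_\beta(u)\ge g$ and $F_\beta(v)\ge h$, then $F_\beta(\max(u,v))\ge g\one_{\{u\ge v\}}+h\one_{\{u<v\}}$.
\item Let $B$ be a coordinate ball and let $g$ be bounded. Suppose $F_\beta(u)\ge g$ on $X$, $F_\beta(v)\ge g$ on $B$, and $\limsup_{z\to\zeta}v(z)\le u(\zeta)$ for $\zeta\in\partial B$. Let $\tilde u$ equal $\max(u,v)$ on $B$ and $u$ elsewhere. Then $\tilde u\in\SH(\beta)$ and $F_\beta(\tilde u)\ge g$.
\item If $F_\beta(u)\ge g$ and $\psi$ is smooth with $\beta_\psi\in\Gamma_m$, then $\Delta_\gamma(u-\psi)\ge g-F(\beta_\psi)$ for $\gamma=\beta_\psi/F(\beta_\psi)$.
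\item If $\theta\le A\omega$ and $F_\theta(u)\ge g$ on $X$, then $\|g\|_1\le C_0$, after enlarging $C_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1), (2) and (5) follow from the definition. For (6), take $\gamma=\omega$, integrate by parts and use \eqref{eq:L1}.

Item (3) is Kato's inequality, whose proof we recall. Fix $\gamma$. Locally, $u$ is the sum of a smooth function and a Green potential of the measure $\Delta_\gamma u$. Mollifying this measure gives smooth $u_j\to u$ with $b_\gamma+\Delta_\gamma u_j\ge g_j\to g$, both limits holding in $L^1_{\rm loc}$ and almost everywhere. Choose $v_j,h_j$ likewise. For $\chi$ smooth and convex with $0\le\chi'\le1$,
\[
b_\gamma+\Delta_\gamma\big(v_j+\chi(u_j-v_j)\big)\ge\chi'(u_j-v_j)\,g_j+\big(1-\chi'(u_j-v_j)\big)h_j.
\]
Let $j\to\infty$. Then let $\chi\to\max(\cdot,0)$ uniformly, with $\chi'\to\one_{[0,\infty)}$ pointwise.

In (4), the classical gluing lemma for subharmonic functions gives $\tilde u\in\SH(\beta)$. Since $g$ is bounded, $b_\gamma+\Delta_\gamma h=g$ has continuous local solutions $h$. The same gluing lemma, applied to $u-h$ and $v-h$, shows that $\tilde u-h$ is $\Delta_\gamma$-subharmonic.
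\end{proof}

\begin{definition}
The \emph{subsolution norm} of a measurable function $g\ge0$ is
\[
N(g)=\inf\{t>0:\ F_\beta(w)\ge g/t\text{ for some }w\in\SH(\beta)\text{ with }V-1\le w\le V\},
\]
where $\inf\emptyset=+\infty$.
\end{definition}

\begin{lemma}\label{lem:N}
The functional $N$ is monotone, positively homogeneous and countably subadditive, and $\|g\|_1\le C_0N(g)$. If $v\le0$, $F_\beta(v)\ge g$ on $X$ and $L\ge1$, then
\begin{equation}\label{eq:trunc}
N(g\one_{\{v\ge-L\}})\le L.
\end{equation}
\end{lemma}
\begin{proof}
Monotonicity and homogeneity are clear, and the lower bound is Lemma \ref{lem:rules}(6). Let $t_j>N(g_j)$, with corresponding functions $w_j$, and suppose $t=\sum t_j<\infty$. The series $w=\sum(t_j/t)w_j$ converges in $L^1$, $V-1\le w\le V$, and $F_\beta(w)\ge\sum g_j/t$. This proves subadditivity.

For \eqref{eq:trunc}, note that $v\le V\le0$. So $w=(1-\frac1L)V+\frac1L\max(v,V-L)$ lies between $V-1$ and $V$, and $F_\beta(w)\ge L^{-1}g\one_{\{v\ge-L\}}$ by Lemma \ref{lem:rules}(1),(3).
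\end{proof}

\section{A priori estimates and a general existence theorem}

In this section we reduce both equations to an estimate of $N$ on small sets. No positivity of $\beta$ is assumed beyond $\SH(\beta)\neq\emptyset$.

\begin{theorem}\label{thm:general}
Let $0\le f\in L^1$ be non-zero and put $g=f^{1/m}$. Suppose that
\begin{equation}\label{eq:small}
N(g\one_E)\le\eta(|E|)\quad\text{for all measurable }E\subset X,
\end{equation}
where $\eta$ is non-decreasing, with values in $[0,\infty]$, and $\eta(t)\to0$ as $t\to0$. Then \eqref{eq:twist} has a solution with minimal singularities for each $\lambda>0$, and \eqref{eq:main} has a solution with $V-C\le\varphi\le V$ and $C^{-1}\le c\le C$. The constant $C$ depends only on $C_0,m,\eta$ and a lower bound for $\|g\|_1$.
\end{theorem}

\begin{proof}
It is convenient to write $m\lambda$ in place of $\lambda$ in \eqref{eq:twist}.

\textbf{Step 1. The largest subsolution.} Set
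\[
\mathcal S_\lambda=\{u\in\SH(\beta):F_\beta(u)\ge e^{\lambda u}g\}.
\]
Cutting $X$ into finitely many small sets, we find $b_->0$, depending only on $\eta$, with $N(g)<1/b_-$. Hence there is $w$ with minimal singularities, $\sup_Xw=0$ and $F_\beta(w)\ge b_-g$. Then $w+\lambda^{-1}\log b_-\in\mathcal S_\lambda$.

Choose $T$ with $C_0\eta(C_0/T)\le\frac12\|g\|_1$. Let $u\in\mathcal S_\lambda$ and $s=\sup_Xu$. By \eqref{eq:L1} and Lemma \ref{lem:N}, the set $\{u<s-T\}$ carries at most half of the integral of $g$. Lemma \ref{lem:rules}(6) then gives
\[
C_0\ge\|e^{\lambda u}g\|_1\ge\tfrac12e^{\lambda(s-T)}\|g\|_1.
\]
So $\mathcal S_\lambda$ is uniformly bounded above. By Lemma \ref{lem:rules}(2),(3) it is stable under maxima and increasing limits. An increasing sequence maximizing $\int_Xu\,dV$ therefore converges to a largest element $\varphi_\lambda$, which has minimal singularities.

Put $s_\lambda=\sup_X\varphi_\lambda$, $u_\lambda=\varphi_\lambda-s_\lambda$ and $b_\lambda=e^{\lambda s_\lambda}$. We have shown that
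\begin{equation}\label{eq:b}
b_-\le b_\lambda\le2C_0e^{\lambda T}/\|g\|_1.
\end{equation}
Moreover, for $v\in\SH(\beta)$,
\begin{equation}\label{eq:dom}
F_\beta(v)\ge e^{\lambda v}g\one_{\{v>\varphi_\lambda\}}\quad\Longrightarrow\quad v\le\varphi_\lambda,
\end{equation}
because $\max(\varphi_\lambda,v)\in\mathcal S_\lambda$ by Lemma \ref{lem:rules}(3).

\textbf{Step 2. Uniform estimate and stability.} Let $v\in\SH(\beta)$ with $V-D\le v\le V$. Let $t>0$ and $E=\{u_\lambda<v-t\}$. We claim that
\begin{equation}\label{eq:stab}
b_\lambda\eta(|E|)<\eps\le1\quad\Longrightarrow\quad u_\lambda\ge v-t-\eps(D+1).
\end{equation}
Choose $w$ with $V-1\le w\le V$ and $F_\beta(w)\ge(b_\lambda/\eps)g\one_E$, and put $\tilde v=(1-\eps)v+\eps(w-D)-t$. Then
\[
v-t-\eps(D+1)\le\tilde v\le v-t\le0.
\]
Thus $\{\tilde v>u_\lambda\}\subset E$ and $F_\beta(\tilde v)\ge b_\lambda g\one_E\ge e^{\lambda(\tilde v+s_\lambda)}g\one_E$. Applying \eqref{eq:dom} to $\tilde v+s_\lambda$ proves the claim.

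Now take $v=V$ and $\eps=1$. Here $|E|\le C_0/t$, so by \eqref{eq:b} the claim applies for a large $t$ independent of $\lambda\le1$. With $D_0=t+1$ we obtain
\begin{equation}\label{eq:unif}
V-D_0\le u_\lambda\le V\qquad(0<\lambda\le1).
\end{equation}

\textbf{Step 3. The twisted equation for bounded $g$.} Write $\varphi=\varphi_\lambda$ and $G=e^{\lambda\varphi}g$. Let $B=\{|z|<R\}$ be a small ball, concentric with a standard ball, with $|B|\le\frac12$. Choose smooth $G_j>0$ on $\overline B$ with $\|G_j-G\|_{L^{2n}(B)}\le2^{-j}$, and smooth $\phi_j\searrow\varphi$ on $\partial B$. By (S2) there are $v_j$ with $F(\beta_{v_j})=G_j$ and boundary values $\phi_j$.

Suppose that $F_\beta(u)\ge G'$ on $B$, with $G'$ bounded, and that $\limsup u\le\phi_j$ on $\partial B$. Then
\begin{equation}\label{eq:loc}
u\le v_j+C_B\|G_j-G'\|_{L^{2n}(B)}.
\end{equation}
To see this, approximate $|G_j-G'|^n$ in $L^2$ by smooth positive functions and use (S3) and Maclaurin's inequality. In the limit we get a psh function $w$ with $F_0(w)\ge|G_j-G'|$ and $-C_B\|G_j-G'\|_{L^{2n}(B)}\le w\le0$. Then $F_\beta(u+w)\ge G_j$, so $u+w\le v_j$ by Lemma \ref{lem:rules}(5) and the maximum principle.

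Apply \eqref{eq:loc} to $v_{j+1}$ and to $\varphi$. It follows that $v_j+2^{2-j}C_B$ decreases to some $v\ge\varphi$, and that $\limsup_{z\to\zeta}v(z)\le\varphi(\zeta)$ on $\partial B$. By Lemmas \ref{lem:rules}(2) and \ref{lem:conv},
\[
F_\beta(v)\ge G,\qquad H_\beta(v)=G^m\omega^n\quad\text{on }B.
\]
It remains to show that $v=\varphi$ when $R$ is small.

Extended by $\varphi$ outside $B$, the function $v$ belongs to $\SH(\beta)$. Since $|X\setminus B|\ge\frac12$, \eqref{eq:L1} gives $\sup v\le s_\lambda+2C_0$. As $\varphi$ has minimal singularities, there is a least $D\in[0,\infty)$ with $v\le\varphi+D$. Then
\[
e^{\lambda v}\le e^{\lambda\varphi}+\Lambda D,\qquad\text{where }\Lambda=\lambda e^{\lambda(s_\lambda+2C_0)}.
\]
Put $v'=v+\Lambda D\nu^{-1}\|g\|_\infty(|z|^2-R^2)\le v$. On $B$,
\[
F_\beta(v')\ge G+\Lambda Dg\ge\max(G,e^{\lambda v'}g).
\]
Let $u'$ equal $\max(\varphi,v')$ on $B$ and $\varphi$ elsewhere. By Lemma \ref{lem:rules}(3), $F_\beta(u')\ge e^{\lambda u'}g$ on $B$. By Lemma \ref{lem:rules}(4), $F_\beta(u')\ge G$ on $X$, and $G=e^{\lambda u'}g$ outside $B$. These are inequalities of measures, so $u'\in\mathcal S_\lambda$. Hence $v'\le\varphi$, and therefore
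\[
D\le\Lambda\nu^{-1}\|g\|_\infty R^2D.
\]
Since $\Lambda$ does not depend on $R$, we get $D=0$ for small $R$. Thus
\begin{equation}\label{eq:solved}
H_\beta(\varphi_\lambda)=e^{m\lambda\varphi_\lambda}f\omega^n.
\end{equation}

\textbf{Step 4. General $g$.} The largest subsolutions for $\min(g,j)$ decrease with $j$ and lie above $\varphi_\lambda$. Their limit belongs to $\mathcal S_\lambda$ by Lemma \ref{lem:rules}(2), so it equals $\varphi_\lambda$. Now \eqref{eq:solved} follows from Step 3, Lemma \ref{lem:conv} and dominated convergence.

\textbf{Step 5. The limit $\lambda\to0$.} Choose $\lambda_j\to0$ such that $u_j=u_{\lambda_j}$ converges in $L^1$ to some $\varphi\in\SH(\beta)$ and $b_{\lambda_j}\to b$. Then $\sup_X\varphi=0$ and $V-D_0\le\varphi\le V$.

We have $|\{u_j<u_i-t\}|\le\|u_i-u_j\|_1/t$. By \eqref{eq:stab} and \eqref{eq:unif}, for each $\eps>0$ we get $u_i\le u_j+\eps$ when $i$ and $j$ are large. Along a subsequence, $u_j+2^{1-j}$ therefore decreases to $\varphi$. The densities $b_{\lambda_j}^me^{m\lambda_ju_j}f$ of $H_\beta(u_j)$ converge to $b^mf$ in $L^1$. By Lemma \ref{lem:conv}, $H_\beta(\varphi)=b^mf\omega^n$, and \eqref{eq:b} bounds $c=b^m$.
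\end{proof}

When there is a bounded potential, this criterion is also necessary.

\begin{corollary}
Suppose that $V$ is bounded and $1\le p<\infty$. Then \eqref{eq:main} has a bounded solution for every non-zero $0\le f\in L^p$ if and only if $N(g)\le C\|g\|_{mp}$ for some $C$ and all $g\ge0$.
\end{corollary}
\begin{proof}
The inequality implies \eqref{eq:small}. Conversely, solvability gives $N(g)<\infty$ for all $0\le g\in L^{mp}$, by (H4) and \eqref{eq:trunc}. If there were $g_j$ with $\|g_j\|_{mp}\le1$ and $N(g_j)\ge4^j$, then $N(\sum2^{-j}g_j)$ would be infinite.
\end{proof}

\section{Solving the equation in nef classes}

In this section $\{\beta\}$ is nef: for every $t>0$, the form $\beta+t\omega+dd^c\psi$ is positive for some smooth $\psi$. For smooth $h>0$, by \cite{TW10} there is a unique $c(t,h)>0$ for which
\[
(\beta+t\omega+dd^cv)^n=c(t,h)\,h\,\omega^n
\]
has a smooth $(\beta+t\omega)$-psh solution. The $a$-slope of \cite[Section 10]{PSWZ25} is the decreasing limit
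\[
SL_{\omega,a}(\{\beta\})=\lim_{t\searrow0}\ \inf\{c(t,h):\|h\|_a\le1\}.
\]
The subsolutions provided by the slope are quasi-psh. They are therefore exponentially integrable, and truncating them costs only a logarithm.

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Put $s=an$ and $\sigma=SL_{\omega,a}(\{\beta\})^{1/n}$.

\textbf{Step 1.} We claim that for each $G\ge0$ with $\|G\|_s\le1$ there is $v\in\PSH(X,\beta)$ with $\sup_Xv=0$ and $F_\beta(v)\ge\sigma G$.

Choose smooth $h_j>0$ with $\|h_j\|_a\le1$ and $h_j\to G^n$ in $L^a$. Let $v_j$ solve the equation above for $t=1/j$ and $h=h_j$, with $\sup_Xv_j=0$. By Maclaurin's inequality, $F(\beta+\frac1j\omega+dd^cv_j)\ge\sigma h_j^{1/n}$. By Lemma \ref{lem:rules}(2), any $L^1$ cluster point of $(v_j)$ proves the claim.

\textbf{Step 2.} Let $g=f^{1/m}$ and $\mu=g^s\,dV$. Splitting a set $E$ of positive volume according to whether $g\le|E|^{-1/(2s)}$, we get
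\begin{equation}\label{eq:mu}
\mu(E)\le|E|^{1/2}+K\log^{-q}\big(e+|E|^{-m/(2s)}\big)\le C\ell(|E|)^{-q}.
\end{equation}
By \eqref{eq:skoda} there is then $C_1\ge1$ such that $\mu(\{v<-L\})\le C_1L^{-q}$ for all $L\ge1$ and all $v\in\PSH(X,\beta)$ with $\sup_Xv=0$.

Suppose $\mu(E_0)\le\eps$, where $0<\eps\le1$, and put $\eps_j=2^{-j}\eps$. We construct decreasing sets $E_j$ with $\mu(E_j)\le\eps_j$. Given $E_j$, Step 1 provides a normalized $\beta$-psh function $v_j$ with
\[
F_\beta(v_j)\ge\sigma\eps_j^{-1/s}g\one_{E_j}.
\]
Put $L_j=(2C_1/\eps_j)^{1/q}$ and $E_{j+1}=E_j\cap\{v_j<-L_j\}$. Then $\mu(E_{j+1})\le\eps_{j+1}$, and \eqref{eq:trunc} gives
\[
N(g\one_{E_j\setminus E_{j+1}})\le\sigma^{-1}\eps_j^{1/s}L_j\le C\eps_j^{\frac1s-\frac1q}.
\]
The function $g$ vanishes almost everywhere on $\bigcap E_j$. Since $q>s$, summing over $j$ yields $N(g\one_{E_0})\le C\eps^{1/s-1/q}$. By \eqref{eq:mu},
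\[
N(g\one_E)\le C\ell(|E|)^{1-q/s}
\]
for all sufficiently small $E$. So Theorem \ref{thm:general} applies.
\end{proof}

\section{An oscillation estimate in the \texorpdfstring{$m$}{m}-positive cone}

This section proves Theorem \ref{thm:osc}. We begin with an Alexandrov--Bakelman--Pucci type consequence of (S3).

\begin{lemma}\label{lem:abp}
Let $B$ be a standard ball, let $w\in C^2(\overline B)$ satisfy $w\ge0$ on $\partial B$, and put $\Omega=\{w<0\}$. Let $\Phi>0$ be continuous on $\overline B$. Suppose that $(dd^cw)^n\le\Phi\omega^n$ at all points of $\Omega$ where $dd^cw\ge0$. Then, for $t>0$,
\[
-\min w\le C\|\Phi\|_{L^2(\Omega)}^{1/n},\qquad|\{w<-t\}|\le C\exp\big(-C^{-1}t\,\|\Phi\|_{L^1(\Omega)}^{-1/n}\big).
\]
\end{lemma}
\begin{proof}
Given $\eps>0$, choose a smooth $h>0$ on $\overline B$ with $h>\Phi$ on the compact set $\{w\le-\eps\}$ and $\|h\|_{L^i(B)}\le\|\Phi\|_{L^i(\Omega)}+\eps$ for $i=1,2$. Let $v\le0$ be given by (S3).

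Suppose $\min(w-v)<-\eps$. The minimum is attained at an interior point, where $w<-\eps$ and $dd^cw\ge dd^cv>0$. This gives $\Phi\ge h$ at that point, a contradiction. Hence $v\le w+\eps$. Apply the two estimates in (S3) and let $\eps\to0$.
\end{proof}

Let $\sigma_j$ be the elementary symmetric polynomials, with $\sigma_0=1$. If $\mu_1\ge\dots\ge\mu_n$ are the eigenvalues of a form in $\Gamma_m$, then $\mu_m>0$, and for distinct indices
\begin{equation}\label{eq:cone}
|\mu_{i_1}\cdots\mu_{i_j}|\le n^j\mu_1\cdots\mu_j\le n^j\sigma_j(\mu),\qquad j\le m-1;
\end{equation}
see \cite[Section 2.1]{KN26}.

\begin{lemma}\label{lem:alg}
If in addition $\mu_n\ge-1$, then
\[
\prod_{i=1}^n(1+\mu_i)\le C_n\Big(\sum_{j=0}^{m-1}\sigma_j(\mu)+\sigma_m(\mu)^{n/m}\Big).
\]
\end{lemma}
\begin{proof}
Put $R=2\binom nm$. If $\mu_m\le R$, the product is at most $(1+R)^n\prod_{i<m}(1+\mu_i)$, and \eqref{eq:cone} applies.

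Suppose $\mu_m>R$. A negative monomial of $\sigma_m$ contains a factor in $[-1,0)$, so its modulus is at most $\mu_1\cdots\mu_{m-1}$. Hence $\sigma_m(\mu)\ge\frac12\mu_1\cdots\mu_m$. On the other hand, the product is at most $2^n\mu_1\cdots\mu_m\,\mu_m^{n-m}\le2^n(\mu_1\cdots\mu_m)^{n/m}$.
\end{proof}

The next lemma is of Chern--Levine--Nirenberg type. What matters is that the power of $M$ is $j-1$ rather than $j$.

\begin{lemma}\label{lem:cln}
Let $u$ be smooth, with $\omega_u\in\Gamma_m$, $\sup_Xu=0$ and $u\ge-M$, where $M\ge1$. Then $I_j:=\int_X\omega_u^j\wedge\omega^{n-j}\le CM^{j-1}$ for $1\le j\le m-1$.
\end{lemma}
\begin{proof}
By Stokes' theorem,
\[
I_j=I_{j-1}+\int_Xu\,dd^c(\omega_u^{j-1}\wedge\omega^{n-j}).
\]
For $j=1$ this is bounded by \eqref{eq:L1}. Since $d\omega_u=d\omega$, the form $dd^c(\omega_u^{j-1}\wedge\omega^{n-j})$ is a sum of terms $\omega_u^i\wedge\Theta$, where $i\le j-1$ and $\Theta$ depends only on $\omega$. By \eqref{eq:cone}, each has modulus at most $C\omega_u^i\wedge\omega^{n-i}$. So $I_j\le CM\sum_{i<j}I_i$, and we conclude by induction.
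\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Normalize $\sup_Xu=0$, and put $M=-\min_Xu$ and $\Lambda=\log(e+\|g\|_\infty)$. We work on a standard ball $B$ centered at a minimum point of $u$.

\textbf{Step 1.} Let $w=u+M+\nu(|z|^2-\frac14)$ and $S=\{w<0\}$. We have $dd^cw\le\omega_u$. So where $dd^cw\ge0$, Maclaurin's inequality gives $(dd^cw)^n\le g^n\omega^n$. Since $w(0)=-\nu/4$, Lemma \ref{lem:abp} yields $\nu/4\le C\|g\|_\infty|S|^{1/(2n)}$. Hence
\[
\log(1/|S|)\le C\Lambda.
\]

\textbf{Step 2.} For $T\ge1$ let
\[
w_T=\frac{u+M}T+\nu(|z|^2-1),
\]
which is non-negative on $\partial B$. On $S$ we have $u+M<\nu/4$ and $|z|^2<\frac14$, so $w_T<-\nu/2$. If $\Phi$ satisfies the hypothesis of Lemma \ref{lem:abp} for $w_T$, the second estimate of that lemma and Step 1 therefore give
\begin{equation}\label{eq:mass}
\int_{\{w_T<0\}}\Phi\,dV\ge C^{-1}\Lambda^{-n}.
\end{equation}
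For $T=1$ we may take $\Phi=g^n$, and we get
\begin{equation}\label{eq:lower}
1\le C\|g\|_n\Lambda.
\end{equation}
This proves the theorem when $M\le1$.

\textbf{Step 3.} Let $M\ge1$ and take $T=M$. Then $dd^cw_M\le\omega+M^{-1}\omega_u$. Let $\mu$ denote the eigenvalues of $M^{-1}\omega_u$. Where $dd^cw_M\ge0$ they are at least $-1$. By Lemma \ref{lem:alg} we may take
\[
\Phi=C\Big(1+\sum_{j=1}^{m-1}\sigma_j(\mu)+M^{-n}g^n\Big).
\]
Since $\nu\le\frac12$, the set $\{w_M<0\}$ lies in $\{u<-M/2\}$, whose volume is at most $C/M$. By Lemma \ref{lem:cln}, $\int_X\sigma_j(\mu)\,dV\le C/M$ for $1\le j\le m-1$. Thus \eqref{eq:mass} becomes
\[
\Lambda^{-n}\le C\big(M^{-1}+M^{-n}\|g\|_n^n\big).
\]
Consequently $M\le C(\Lambda^n+\|g\|_n\Lambda)$. By \eqref{eq:lower}, the right-hand side is at most $C\|g\|_n\Lambda^{n+1}$.
\end{proof}

\section{Solving the equation in \texorpdfstring{$(\omega,m)$}{(omega,m)}-big classes}

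In this section $\beta$ is $(\omega,m)$-big. We fix $0<\delta\le1$ and $\rho\in\SH(\beta-\delta\omega)$ with $\sup_X\rho=0$, and write $\vartheta(t)=t^{1/n}\ell(t)^{n+1}$.

\subsection{Existence}
Where $\rho$ is of size $-L$, the truncation \eqref{eq:trunc} loses a factor $L$. The following lemma gains it back.

\begin{lemma}\label{lem:deep}
Let $L\ge1$, and let $E\subset U:=\{\rho<2-L\}$ have positive volume. There is $u\in\SH(\omega)$ with
\[
-L\le u\le0,\qquad F_\omega(u)\ge\frac L{C\vartheta(|E|)}\one_E,
\]
where $C=C(X,\omega,m,A)$.
\end{lemma}
\begin{proof}
The set $U$ is open. Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\|\chi-\one_E\|_1\le|E|/2$. For $0<\eps\le|E|$, use (S1) to solve
\[
F(\omega_v)=b(\chi+\eps),\qquad\sup_Xv=0,
\]
and put $M=\osc_Xv$. By Lemma \ref{lem:rules}(6), $b\le2C_0/|E|$. We may therefore fix $\eps$ so that $b\eps<\frac12$. Since $\|\chi+\eps\|_n\le3|E|^{1/n}$, Theorem \ref{thm:osc} gives
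\begin{equation}\label{eq:Mb}
1+M\le Cb\,\vartheta(|E|).
\end{equation}

Next we bound $M$ from below. As $\omega\ge\beta/A+\omega/2$, we have $F_\omega(\rho/A)\ge\frac12$. By Lemma \ref{lem:rules}(5), $\Delta_\gamma(\rho/A-v)\ge\frac12-b\eps>0$ outside the support of $\chi$, for $\gamma=\omega_v/F(\omega_v)$. Hence $\rho/A-v$ attains its maximum in $U$, and
\[
0\le\max_X(\rho/A-v)\le(2-L)/A+M.
\]
Since $A\ge2$, the number $t=\frac L{A(1+M)}$ is at most $1$. Then $tv\in\SH(\omega)$ and $-L\le tv\le0$. By \eqref{eq:Mb},
\[
F_\omega(tv)\ge tb\chi\ge\frac L{C\vartheta(|E|)}\chi.
\]
Let $\chi\to\one_E$ in $L^1$, and take for $u$ a cluster point of the functions $tv$.
\end{proof}

\begin{proposition}\label{prop:bigN}
For every $E\subset X$ of positive volume, $N(\one_E)\le C\delta^{-1}|E|^{1/n}\ell(|E|)^{n+2}$.
\end{proposition}
\begin{proof}
The sets $X_k=\{2^k<2-\rho\le2^{k+1}\}$, $k\ge0$, cover $X$ up to a null set, and $|X_k|\le C2^{-k}$ by \eqref{eq:L1}.

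Suppose first that $E\subset X_k$, and let $u$ be given by Lemma \ref{lem:deep} with $L=2^k$. The function $v=\rho+\delta u\le0$ belongs to $\SH(\beta)$ and satisfies
\[
v\ge-3L\ \text{ on }E,\qquad F_\beta(v)\ge\frac{\delta L}{C\vartheta(|E|)}\one_E.
\]
By \eqref{eq:trunc}, $N(\one_E)\le3C\delta^{-1}\vartheta(|E|)$, with a constant independent of $k$.

For general $E$, we use subadditivity and the bound $\vartheta(t)\le C\vartheta(t')$ for $t\le t'\le1$:
\[
N(\one_E)\le C\delta^{-1}\sum_{k\ge0}\vartheta\big(\min(|E|,C2^{-k})\big)\le C\delta^{-1}\ell(|E|)\,\vartheta(|E|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}: existence]
Let $g=f^{1/m}$. For $j\ge1$, Chebyshev's inequality gives $|\{g>2^j\}|\le C2^{-jn}j^{-q}$. Proposition \ref{prop:bigN} then yields, for every $J\ge1$,
\begin{align*}
N(g\one_E)&\le2^JN(\one_E)+\sum_{j\ge J}2^{j+1}N(\one_{\{g>2^j\}})\\
&\le C2^J|E|^{1/n}\ell(|E|)^{n+2}+C\sum_{j\ge J}j^{\,n+2-q/n}.
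\end{align*}
The series converges because $q>n(n+3)$. Taking first $J$ large and then $|E|$ small, we obtain \eqref{eq:small} with $\eta$ depending only on the stated data. So Theorem \ref{thm:general} applies.
\end{proof}

\subsection{The domination principle and uniqueness}

\begin{proposition}\label{prop:dom}
Let $u,v\in\SH(\beta)$ have minimal singularities, and let $0\le c<1$. If $H_\beta(u)\le cH_\beta(v)$ on $\{u<v\}$, then $u\ge v$.
\end{proposition}
\begin{proof}
We reduce the statement to (H3). Put $\tau=\delta/A$ and $\rho'=\rho+\tau V-C$. Then $\rho'\in\SH(\beta-\frac\delta2\omega)$. Since $\rho\le V$, we can choose $C$ so that $\rho'\le v+\tau V$.

Suppose that $\{u<v\}$ is non-empty, hence of positive volume. For small $\eps>0$ we have $(1-\eps)^m>c$, and the function
\[
v_\eps=(1-\eps)v+\eps\rho'\le v+\eps\tau V
\]
satisfies $0<D<\infty$, where $D=\sup_{\{V>-\infty\}}(v_\eps-u)$. Put $\kappa=\eps\delta\nu/2$ and fix $0<t<\min(D,\kappa/4)$. Choose $x_0$ with $(v_\eps-u)(x_0)>D-t$. On a standard ball $B$ centered at $x_0$, set
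\[
\psi=v_\eps-\kappa|z|^2-D+t=(1-\eps)v+\eps\rho'',\qquad\rho''\in\SH(B,\beta).
\]
The set $W=\{u<\psi\}$ contains $x_0$, and it lies in $\{|z|<\frac12\}\cap\{u<v_\eps\}$. As $u-v$ is bounded, $V$ and $u$ are bounded on $W$.

Let $\phi=R(|z|^2-\frac12)$, with $R$ so large that $\beta_\phi>0$, $\phi<u$ on $W$, and $\phi>\max(u,\psi)$ near $\partial B$. Put $\hat u=\max(u,\phi)$ and $\hat\psi=\max(\psi,\phi)$. Then $\{\hat u<\hat\psi\}=W$. For large $k$ we have $\hat\psi=\max(\psi_k,\phi)$, where
\[
\psi_k=(1-\eps)\max(v,\phi-k)+\eps\max(\rho'',\phi-k).
\]
By (H1) and the positivity of mixed products, on $W$,
\[
H_\beta(\hat\psi)=H_\beta(\psi_k)\ge(1-\eps)^mH_\beta(v),\qquad H_\beta(\hat u)=H_\beta(u)\le cH_\beta(v).
\]
Extend $\hat u-\phi$ and $\hat\psi-\phi$ by zero to $X$, and choose a Hermitian metric $\theta$ equal to $\beta_\phi$ near their supports. Both functions are bounded elements of $\SH(\theta)$. Now (H3), with the constant $c(1-\eps)^{-m}<1$, gives $W=\emptyset$. This is a contradiction.
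\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}: uniqueness]
If $u$ and $v$ solve \eqref{eq:main} with constants $c_1<c_2$, Proposition \ref{prop:dom} gives $u\ge v+C$ for every $C$, which is absurd. If $u$ and $v$ solve \eqref{eq:twist} and $t>0$, then $H_\beta(u)\le e^{-\lambda t}H_\beta(v)$ on $\{u<v-t\}$. So $u\ge v-t$ for all $t>0$, and $u=v$ by symmetry.
\end{proof}

\section{Examples}

\subsection{A collapsing form with positive slope}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $k=n-1$, $T=\mathbb C/\mathbb Z[i]$, $Y=T^k$ and $X=T\times Y$. Let $y_1,\dots,y_k$ be the imaginary parts of the coordinates on $Y$, and let $\omega_T$ be a flat metric on $T$. Put
\[
\omega_Y=\sum dd^c(y_j^2),\qquad\omega=\omega_T+\omega_Y,\qquad h=\sum\sin^2(\pi y_j),\qquad\beta=h\,\omega_T+\omega_Y.
\]
Then $V=0$, $1/a_0=1-2/k$, and $|\{h<t\}|$ is comparable to $t^{k/2}$ for $0<t\le1$.

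(1) Let $u=\sum\{y_j\}(1-\{y_j\})$, where braces denote fractional parts. The function $y^2+\{y\}(1-\{y\})$ is convex, and affine between consecutive integers. So $u$ is $\omega_Y$-psh and $(\omega_Y+dd^cu)^k$ is supported on $\{h=0\}$. Hence $\beta_u^n=nh\,\omega_T\wedge(\omega_Y+dd^cu)^k=0$.

(2) Let $E\subset X$ have volume $\eps>0$. Put $t=c_0\eps^{2/k}$, with $c_0>0$ a small constant such that $|\{h<3t\}|\le\eps/6$. The K\"ahler form $\theta=t\omega_T+\omega_Y$ has volume $t\int_X\omega^n$. Yau's theorem and Lemma \ref{lem:rules}(2) give a $\theta$-psh function $u$ with
\[
F_\theta(u)\ge(t/\eps)^{1/n}\one_E.
\]
The fiberwise maximum $\bar u=\max_Tu$ is $\omega_Y$-psh. On almost every fiber, $(u-\bar u)/t$ is $\omega_T$-subharmonic with maximum zero. Take $L=C\ell(\eps)$ with $C$ large. By \eqref{eq:skoda} on the fibers, $|\{u<\bar u-Lt\}|\le\eps/6$.

Now set
\[
v=\max\big(u,\ \bar u+L(2t-h)\big).
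\]
The second entry is $R\beta$-psh on $X$ for $R=1+CL$, and it equals $v$ on $\{h<2t\}$. On $\{h>t\}$ we have $R\beta\ge\theta$. Hence $v$ is $R\beta$-psh. Moreover $v=u$ on $\{h\ge3t\}\cap\{u\ge\bar u-Lt\}$. By Lemma \ref{lem:rules}(3),
\[
F_\beta(v/R)\ge R^{-1}(t/\eps)^{1/n}\one_{E''}\quad\text{for some }E''\subset E\text{ with }|E''|\ge2\eps/3.
\]
Normalize $v/R$ to have supremum zero. By \eqref{eq:skoda} it is at least $-L$ outside a set of volume at most $\eps/6$. So \eqref{eq:trunc} gives $E'\subset E$ with $|E'|\ge\eps/2$ and
\[
N(\one_{E'})\le RL(\eps/t)^{1/n}\le C\eps^{1/(na_0)}\ell(\eps)^2.
\]

Fix $s$ with $na_0<s<na$. Repeating the argument on $E\setminus E'$, and so on, and summing a geometric series, we get $N(\one_E)\le C|E|^{1/s}$. If $\|g\|_{na}\le1$, it follows that
\[
N(g)\le N(1)+\sum_{j\ge0}2^{j+1}N(\one_{\{g>2^j\}})\le C\sum_{j\ge0}2^{j(1-na/s)}<C_2
\]
for a constant $C_2$ independent of $g$.

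Let $g$ also be smooth and positive, and suppose $(\beta+t'\omega+dd^c\psi)^n=cg^n\omega^n$, with $t'>0$ and $\psi$ smooth and $(\beta+t'\omega)$-psh. Take $w$ with $F_\beta(w)\ge g/C_2$. By Lemma \ref{lem:rules}(5), $\Delta_\gamma(w-\psi)\ge(C_2^{-1}-c^{1/n})g$ on $X$. The maximum principle forces $c\ge C_2^{-n}$. Thus $SL_{\omega,a}(\{\beta\})\ge C_2^{-n}$.

(3) Since $p<a_0$, we can choose $r$ with $\frac k2-1<r<\frac k{2p}$. Then $f=h^{-r}\in L^p$. Suppose that $\beta_\varphi^n=cf\omega^n$ with $\varphi$ bounded and $c>0$.

Let $\mu>0$ be a smooth function on $Y$ with mean $1$. By Yau's theorem there is a K\"ahler form $\gamma_Y\in[\omega_Y]$ with $\gamma_Y^k=\mu\,\omega_Y^k$. The closed form $\gamma=t\omega_T+\gamma_Y$ satisfies $\gamma^n=t\mu\,\omega^n$. By (H4) and Stokes' theorem,
\[
\int_X(cf)^{\frac1n}(t\mu)^{\frac{n-1}n}\omega^n\le\int_X\beta\wedge\gamma^{n-1}\le C\Big(\int_Xh\mu\,dV+t\Big).
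\]
Let $\mu\to\one_{\{h<t\}}/|\{h<t\}|$ in $L^1$. We obtain $c\,t^{k/2-1-r}\le C$ for all small $t$, which is false.
\end{proof}

\subsection{Failure of uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
On the complement of the lines $\{z_0=z_1=0\}$ and $\{z_2=z_3=0\}$ in $\mathbb P^3$, put
\begin{gather*}
t=\log\frac{|z_0|^2+|z_1|^2}{|z_2|^2+|z_3|^2},\qquad\tau=dt\wedge d^ct,\\
\alpha_1=dd^c\log(|z_0|^2+|z_1|^2),\qquad\alpha_2=dd^c\log(|z_2|^2+|z_3|^2).
\end{gather*}
This open set is a $\mathbb C^*$-bundle over $\mathbb P^1\times\mathbb P^1$, and $\partial t$ does not vanish along the fibers. So $\tau,\alpha_1,\alpha_2$ are semi-positive of rank one, $\tau\wedge\alpha_1\wedge\alpha_2>0$, and $dd^ct=\alpha_1-\alpha_2$.

Choose $s_0\in C_c^\infty(\mathbb R)$ with $s_0=\cos t$ near $[0,\pi]$, $|s_0|<1$ for $t\ne0,\pi$, and $|s_0'|\le\frac32$. Let $I$ be a compact interval whose interior contains the support of $s_0$. Let $\omega$ be any Hermitian metric on $\mathbb P^3$ equal to $2\tau+\alpha_1+\alpha_2$ on $\{t\in I\}$.

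If $y$ is smooth and supported in $I$, then $u=\int_{-\infty}^ty$ is smooth on $\mathbb P^3$ and locally constant outside $\{t\in I\}$. On $\{t\in I\}$,
\begin{equation}\label{eq:ode}
\omega_u=(2+y')\tau+(1+y)\alpha_1+(1-y)\alpha_2,\qquad\omega_u^3=\tfrac12(2+y')(1-y^2)\,\omega^3.
\end{equation}
Since $(2+y')(1-y^2)=2-2y^2+(y-y^3/3)'$, two functions $y_\pm=s\pm d$ give the same volume form exactly when
\begin{equation}\label{eq:same}
\big(d(1-s^2-d^2/3)\big)'=4sd.
\end{equation}

Let $Q=\eps e^{-4/\sin t}/\sin^2t$ on $(0,\pi)$ and $Q=0$ elsewhere. This is a smooth function. Consider the equation
\[
\kappa-\frac{s_0^2}\kappa-\frac{\kappa^3Q^2}3=1-s_0^2.
\]
For $Q=0$ it has the root $\kappa=1$, at which the $\kappa$-derivative of the left-hand side is $1+s_0^2$. For small $\eps>0$, the implicit function theorem gives a root $\kappa=1+O(Q^2)$ that depends smoothly on $(s_0,Q)$.

Put $s=s_0/\kappa$ and $d=\kappa Q$. On $(0,\pi)$,
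\[
d(1-s^2-d^2/3)=Q\sin^2t=\eps e^{-4/\sin t},
\]
whose derivative is $4Q\cos t=4sd$. Elsewhere $d=0$. So \eqref{eq:same} holds on $\mathbb R$.

It remains to check positivity. As $\eps\to0$, $y_\pm\to s_0$ in $C^1$, so $2+y_\pm'>0$ for small $\eps$. Outside $(0,\pi)$ we have $y_\pm=s_0$. On $(0,\pi)$,
\[
|y_\pm|\le|\cos t|+CQ\le1-\tfrac12\sin^2t+C\eps\sin^2t<1.
\]
By \eqref{eq:ode}, the corresponding functions $u_\pm$ are $\omega$-psh. They have the same smooth Monge--Amp\`ere density, which vanishes exactly on $\{t=0\}\cup\{t=\pi\}$. Finally, $u_+-u_-=2\int_{-\infty}^t\kappa Q$ is not constant.
\end{proof}

\end{document}
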